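\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\den}{\operatorname{den}}
\allowdisplaybreaks

\begin{document}

\begin{center}
\begin{large}
\textsc{On the Ternary Goldbach Problem with three independent large Moduli}
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a mean value theorem of Bombieri--Vinogradov type, saving any power
of $L=\log n$, for the representations $n=p_1+p_2+p_3$ with primes
$p_i\equiv a_i\ (q_i)$. The moduli $q_1,q_2$ run up to $n^{1/2}L^{-\vartheta}$,
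the modulus $q_3$ runs up to $n^{4/9}L^{-\vartheta}$, and each modulus carries
an arbitrary reduced residue. A lower bound of the expected order holds on
average for $q_3\le n^{24/49}L^{-\vartheta}$. Under the Generalized Riemann
Hypothesis the mean value theorem extends to $q_3\le n^{1/2}L^{-\vartheta}$.
The main tool is an estimate of level $4/9$ for exponential sums over primes
in progressions, in which residue and frequency may both depend on the modulus.
\end{abstract}

\section{Introduction and results}

\subsection{Preliminaries}

Throughout, $n$ is a large integer, $L:=\log n$, and $a_i$ is a reduced residue
mod $q_i$ for $i=1,2,3$. We compare
\[
 J_3(n):=\sum_{\substack{m_1+m_2+m_3=n\\ m_i\equiv a_i\ (q_i)}}
 \Lambda(m_1)\Lambda(m_2)\Lambda(m_3)
 \quad\text{with}\quad
 \M:=\frac{n^2\mathcal S_3(n)}{2\ph(q_1)\ph(q_2)\ph(q_3)},
\]
where $\mathcal S_3(n)$ is the singular series, recalled in paragraph
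\ref{sing}. Let $\Lambda'$ be the restriction of $\Lambda$ to the primes, and
let $J_3'(n)$ be the same sum formed with $\Lambda'$.

Halupczok \cite[Theorem 1]{Hal} proved that, for every $q_3\le L^\theta$ and
every $a_3$,
\begin{equation}\label{hal}
 \sum_{q_2\le n^{1/2}L^{-\vartheta}}\max_{a_2}
 \sum_{q_1\le n^{1/2}L^{-\vartheta}}\max_{a_1}|J_3(n)-\M|\ll n^2L^{-A}
\end{equation}
with $\vartheta=\vartheta(A,\theta)$. She suggested that $q_3$ should be
allowed to be as large as $q_1$ and $q_2$. Tolev \cite{Tol} conjectured the
bound $n^2L^{-A}$ for the sum over all three moduli up to
$n^{1/2}L^{-\vartheta}$, with all maxima inside. He proved
\begin{equation}\label{tol}
 \sum_{q_1,q_2\le n^{1/2}L^{-\vartheta}}\max_{a_1,a_2}
 \Bigl|\sum_{\substack{q_3\le n^{1/3}L^{-\vartheta}\\ (q_3,a_3)=1}}
 w_{q_3}\,(J_3'(n)-\M)\Bigr|\ll n^2L^{-A}
\end{equation}
for a fixed integer $a_3$ and given real weights $|w_q|\le1$.

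The exponent $1/3$ is the level up to which exponential sums over primes in
progressions could be estimated on average over the modulus, see
\cite[Lemma 2]{Bal}, \cite{ST} and the introduction of \cite{Ake}. When the
frequency depends on the modulus, Shao and Ter\"av\"ainen \cite{ST} reach the
level $1/4$. For a fixed residue and well-factorable weights, Mikawa \cite{Mik}
reached $4/9$ and Matom\"aki \cite{Mat} reached $1/2$, and \eqref{tol} improves
for such weights. These weights give no information on large prime moduli.

We pass the exponent $1/3$ with absolute values and arbitrary residues. Attach
to every $q_3$ a reduced residue $a_3=a_3(q_3)$ in any way. For a quantity $X$
depending on the $q_i$ and $a_i$ write
\[
 \langle X\rangle:=\sum_{q_1\le Q_1}\ \sum_{q_2\le Q_2}\ \max_{a_2}
 \sum_{q_3\le Q_3}\max_{a_1}|X|.
\]

\begin{theorem}\label{Th1}
For every $A>0$ there is a $\vartheta=\vartheta(A)>0$ such that for
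\[
 Q_1=Q_2=n^{1/2}L^{-\vartheta},\qquad Q_3=n^{4/9}L^{-\vartheta}
\]
we have, uniformly in the choice of the $a_3(q_3)$,
\[
 \langle J_3(n)-\M\rangle\ll_A n^2L^{-A}.
\]
The same holds for $J_3'(n)$. Under the Generalized Riemann Hypothesis
\textup{(GRH)} one may take $Q_3=n^{1/2}L^{-\vartheta}$.
\end{theorem}

Keeping a single $q_3$ gives \eqref{hal}, and the triangle inequality gives
\eqref{tol}. For solvability we come closer to the square root without any
hypothesis.

\begin{theorem}\label{Th2}
For every $A>0$ there is a $\vartheta=\vartheta(A)>0$ such that for
$Q_1=Q_2=n^{1/2}L^{-\vartheta}$ and $Q_3=n^{24/49}L^{-\vartheta}$ we have,
uniformly in the choice of the $a_3(q_3)$,
\[
 \bigl\langle\max\{0,\tfrac19\M-J_3'(n)\}\bigr\rangle\ll_A n^2L^{-A}.
\]
In particular, let reduced residues $a_2(q_2)$ and $a_3(q_3)$ be prescribed.
Then for all but $O(Q_1Q_2Q_3L^{-A})$ triplets $q_i\le Q_i$, and for every
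$a_1$ with $\mathcal S_3(n)>0$, the equation $n=p_1+p_2+p_3$ has a solution in
primes $p_i\equiv a_i\ (q_i)$.
\end{theorem}

These results fall short of Tolev's conjecture in two respects. The exponent
$1/2$ for $q_3$ is reached only under GRH. Moreover, $a_2$ may not depend on
$q_3$, and $a_3$ may not depend on $q_1,q_2$.

\medskip
\textbf{Notation.} As usual $e(x)=e^{2\pi ix}$, $\|x\|$ is the distance from
$x$ to $\Z$, $\tau$ is the divisor function and $c_r(m)$ is Ramanujan's sum.
We write $q\sim Q$ for $Q\le q<2Q$, $\den(\xi)$ for the denominator of
$\xi\in\Q$, and $\widehat F(\alpha):=\sum_mF(m)e(\alpha m)$. Maxima over
residues are over reduced residues. The letter $c$ in $L^c$ denotes a constant
which may change from line to line; it is absolute except in section
\ref{secbil}. A \emph{power of $L$} has a fixed positive exponent, and
$O$-constants may depend on all such exponents.

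\subsubsection*{}
\vspace{-3\baselineskip}
\subsection{Proceeding by exponential sums}

We use major and minor arcs which depend on the modulus $q\le n^{1/2}$. For a
power $P$ of $L$ let
\[
 \mathfrak M_q(P):=\{\alpha\in\R:\ \|rq\alpha\|\le Pq/n
 \text{ for some }1\le r\le P\},\qquad
 \mathfrak m_q(P):=\R\setminus\mathfrak M_q(P).
\]
The set $\mathfrak M_q(P)\cap[0,1]$ has measure $\ll P^2q/n$. For
$\alpha\in\mathfrak m_q(P)$, Dirichlet's theorem gives coprime $b,r$ with
\begin{equation}\label{dir}
 |q\alpha-b/r|\le r^{-2},\qquad P<r\le n/(Pq).
\end{equation}
Put $\Pi_q(\alpha):=\min\{n/q,\|q\alpha\|^{-1}\}$. From \eqref{dir} and
\cite[Lemma 2.2]{Vau} we get
\begin{equation}\label{vin}
 \sum_{d\le D}\Pi_{dq}(\alpha)\ll\Bigl(\frac{n}{qP}+D\Bigr)L
 \qquad(\alpha\in\mathfrak m_q(P),\ D\le n).
\end{equation}

For $(a,q)=1$ and $\xi\in\Q/\Z$ let
\[
 \gamma(\xi)=\gamma_{q,a}(\xi):=\frac1{\ph(h)}
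 \sum_{\substack{b\bmod h,\ (b,h)=1\\ b\equiv a\ (q)}}e(b\xi),
\]
where $h$ is a multiple of $q$ with $h\xi\in\Z$. The value does not depend on
$h$. For a real function $f$ on the integers of $[1,n]$ put
\[
 \Delta_f(q,P):=\max_a\ \max_{y\le n}\ \max_{\den(q\xi)\le P}
 \Bigl|\sum_{\substack{m\le y\\ m\equiv a\ (q)}}f(m)e(m\xi)
 -y\gamma_{q,a}(\xi)\Bigr|.
\]

\textbf{Definition.} We call $f$ \emph{regular} if $f(m)\ll L$ and if, for
every $A>0$ and every power $P$ of $L$, there is a $\vartheta$ with
\[
 \sum_{q\le n^{1/2}L^{-\vartheta}}\Delta_f(q,P)\ll nL^{-A}.
\]
We say that $f$ has \emph{level} $\kappa$ if for every $A>0$ there are a power
$P$ of $L$ and a $\vartheta$ with
\[
 \sum_{q\le n^{\kappa}L^{-\vartheta}}\max_a\sup_{\alpha\in\mathfrak m_q(P)}
 \Bigl|\sum_{\substack{m\le n\\ m\equiv a\ (q)}}f(m)e(\alpha m)\Bigr|
 \ll nL^{-A}.
\]

The functions $\Lambda$ and $\Lambda'$ are regular. To see this, put
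$r=\den(q\xi)$, split the sum into $r$ classes mod $qr$ and apply the
Bombieri--Vinogradov theorem. The classes which are not reduced contribute
$O(L^2)$.

\begin{theorem}\label{Th3}
The functions $\Lambda$ and $\Lambda'$ have level $4/9$. Under GRH they have
level $1/2$.
\end{theorem}

Let $J(f_1,f_2,f_3)$ be the sum $J_3(n)$ with $f_i(m_i)$ in place of
$\Lambda(m_i)$. Theorem \ref{Th1} follows at once from Theorem \ref{Th3} and

\begin{prop}\label{transfer}
Let $f_1,f_2,f_3$ be regular and let $f_3$ have level $\kappa\le1/2$. For every
$A>0$ there is a $\vartheta$ such that
$\langle J(f_1,f_2,f_3)-\M\rangle\ll n^2L^{-A}$ for
$Q_1=Q_2=n^{1/2}L^{-\vartheta}$ and $Q_3=n^\kappa L^{-\vartheta}$.
\end{prop}

Section \ref{secmaj} treats the major arcs. Section \ref{secbil} contains the
main new step, a bilinear estimate whose shorter variable may be much smaller
than the modulus. We deduce Theorem \ref{Th3} in section \ref{secmin} and prove
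Proposition \ref{transfer} in section \ref{seccon}. Theorem \ref{Th2} is
proved in section \ref{seclast}.

\section{Estimations on the major arcs}\label{secmaj}

\subsubsection*{}
\vspace{-3\baselineskip}
\subsection{An approximating function}

Let $R$ be a power of $L$. We adapt the approximation to $\Lambda$ used by
Heath-Brown \cite{HB} to a progression, and set
\[
 \nu_R(m):=\one_{m\equiv a\,(q)}\frac q{\ph(q)}
 \sum_{\substack{r\le R\\ (r,q)=1}}\frac{\mu(r)}{\ph(r)}c_r(m).
\]
If the sum is taken over all $r\mid h$ coprime to $q$, where $q\mid h$, the
result is
\[
 \frac h{\ph(h)}\one_{m\equiv a\,(q)}\one_{(m,h)=1}
 =\sum_{\xi\in h^{-1}\Z/\Z}\gamma(\xi)e(-m\xi).
\]
The term with index $r$ involves only frequencies with $\den(q\xi)=r$, and its
coefficients have absolute value $\mu^2(r)/(\ph(q)\ph(r))$. Comparing
coefficients gives
\begin{equation}\label{gam}
 \nu_R(m)=\sum_{\den(q\xi)\le R}\gamma(\xi)e(-m\xi),\qquad
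 |\gamma(\xi)|\le\frac1{\ph(q)\ph(\den(q\xi))}.
\end{equation}

\begin{lemma}\label{lemmaj}
Let $f$ be regular and $q\le n^{1/2}$. Put
$F(m):=f(m)\one_{m\equiv a\,(q)}-\nu_R(m)$ for $1\le m\le n$, and $F(m):=0$
otherwise. Let $A>0$.

\textup{(a)} We have $\sum_m|F(m)|^j\ll L^cn/q$ for $j=1,2,4$.

\textup{(b)} If $P$ is a power of $L$ and $\vartheta$ is large enough, then
\[
 \sum_{q\le n^{1/2}L^{-\vartheta}}\max_a\sup_{\mathfrak M_q(P)}|\widehat F|
 \ll nL^{-A}+\one_{P>R}\,\frac{nL^2}R.
\]

\textup{(c)} If $f$ has level $\kappa\le1/2$, then for every sufficiently large
power $R$ of $L$ there is a $\vartheta$ with
\[
 \sum_{q\le n^{\kappa}L^{-\vartheta}}\max_a\sup_{\R}|\widehat F|\ll nL^{-A}.
\]
\end{lemma}

\textbf{Proof.} (a) For squarefree $r$ we have $|c_r(m)|=\ph((r,m))$. Hence
$\nu_R(m)\ll L^2\#\{d\le R: d\mid m,\ (d,q)=1\}$, and the fourth moment of
$\nu_R$ is
\[
 \ll L^8\sum_{d_1,\dots,d_4\le R}\Bigl(\frac n{q[d_1,\dots,d_4]}+1\Bigr)
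 \ll L^c\,\frac nq.
\]
This gives the case $j=4$, and H\"older's inequality gives the others.

(b) Write $\alpha=\xi+\beta$ with $r':=\den(q\xi)\le P$ and $|\beta|\le P/n$.
The term with index $r$ in $\nu_R(m)e(m\xi)$ has period $qrr'$. It takes at most
$rr'$ nonzero values in a period, each $\ll L$. With \eqref{gam} this shows
\[
 \sum_{m\le y}F(m)e(m\xi)=\one_{r'>R}\,y\gamma(\xi)
 +O\bigl(\Delta_f(q,P)+LR^2P\bigr)\qquad(y\le n).
\]
Partial summation gives
$\widehat F(\alpha)\ll\one_{r'>R}\,n|\gamma(\xi)|+P\Delta_f(q,P)+LR^2P^2$.
Now use \eqref{gam} and sum over $q$.

(c) Take $P=R^2$ and apply (b) on $\mathfrak M_q(P)$. By definition,
\begin{equation}\label{nuhat}
 \sum_{m\le n}\nu_R(m)e(\alpha m)\ll
 L\sum_{\substack{r\le R\\ (r,q)=1}}\frac1{\ph(r)}
 \sum_{\substack{b\bmod r\\ (b,r)=1}}\Pi_q\Bigl(\alpha+\frac br\Bigr).
\end{equation}
For fixed $r$ the points $q(\alpha+b/r)$ are $1/r$-spaced mod $1$. If
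$\alpha\in\mathfrak m_q(P)$, their distance from $\Z$ exceeds $Pq/(rn)$. So
\eqref{nuhat} is then $\ll LR(n/(Pq)+L)$, which is acceptable for large $R$.
The exponential sum of $f$ on $\mathfrak m_q(P)$ is covered by the hypothesis.
\hfill$\square$

\subsection{Estimations with the singular series}\label{sing}

Write $\gamma_i:=\gamma_{q_i,a_i}$. The definition of $\mathcal S_3(n)$ in
\cite{Hal} reads
\begin{equation}\label{main}
 \M=\frac{n^2}2\sum_{\xi\in\Q/\Z}(\gamma_1\gamma_2\gamma_3)(\xi)\,e(-n\xi).
\end{equation}
Its Euler product is computed in \cite[\S\S2.2, 2.3]{Hal}. Let
$d=(q_1,q_2,q_3)$. If $p^j\,\|\,d$ with $j\ge1$, the factor at $p$ is $p^j$ when
$p^j\mid a_1+a_2+a_3-n$, and $0$ otherwise. Every other factor is one of $0$,
$1-(p-1)^{-2}$, $1+(p-1)^{-3}$ and $p/(p-1)$, and the last occurs only for
$p\mid q_1q_2q_3$. Therefore
\begin{equation}\label{size}
 \mathcal S_3(n)=0\qquad\text{or}\qquad
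 1\ll\mathcal S_3(n)\ll(q_1,q_2,q_3)L.
\end{equation}
If $\den(\xi)=s$, then \eqref{gam} gives
\[
 \sum_{q\le n}\max_a|\gamma_{q,a}(\xi)|\ll
 L\sum_{d\mid s}\frac1{\ph(d)\ph(s/d)}\ll Ls^{-5/6}.
\]
So the tail of the series satisfies
\begin{equation}\label{tail}
 \Bigl\langle\sum_{\den(\xi)>R}|(\gamma_1\gamma_2\gamma_3)(\xi)|\Bigr\rangle
 \ll L^3\sum_{s>R}s^{-3/2}\ll L^3R^{-1/2}.
\end{equation}

\section{A Lemma involving the double large sieve}\label{secbil}

We use the following case of the double large sieve of Bombieri and Iwaniec
\cite[Lemma 2.4]{BI}. Let $(\mathbf u_i)$ and $(\mathbf v_j)$ be finite families
in $[-1,1]\times[-W,W]$ and $[-W,W]\times[-1,1]$ respectively, where $W\ge1$.
For $|b_i|,|b_j'|\le1$ we have
\begin{equation}\label{dls}
 \Bigl|\sum_{i,j}b_ib_j'\,e(\mathbf u_i\cdot\mathbf v_j)\Bigr|^2\ll W^2EE'.
\end{equation}
Here $E$ counts the pairs $i,i'$ for which the coordinates of
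$\mathbf u_i-\mathbf u_{i'}$ are at most $1/(2W)$ and $1/2$ in absolute value.
The number $E'$ is defined likewise for the $\mathbf v_j$, with the two
coordinates exchanged.

\begin{lemma}\label{lembil}
For every integer $k\ge2$ and every $A>0$ there is a $B>0$ with the following
property. Let $M,N,Q\ge1$ satisfy $MN\le n$ and
\begin{equation}\label{cond}
 \min\Bigl\{N,\ \frac MQ,\ \frac{N^{2k}}{Q^{2k-1}},\
 \frac{M^{k-1}N^k}{Q^{2k-1}}\Bigr\}\ge L^B.
\end{equation}
For each $q$ in some set of integers $q\sim Q$, let $a_q$ be a reduced residue
and $\alpha_q$ a real number. Suppose that $\theta_q:=q\alpha_q$ satisfies
\[
 |\theta_q-b_q/r_q|\le r_q^{-2},\qquad (b_q,r_q)=1,\qquad
 L^B\le r_q\le\frac{MN}{QL^B}.
\]
Then for all complex $|f(m)|,|g(\ell)|\le1$ we have
\[
 \Sigma:=\sum_q\Bigl|\sum_{\substack{m\sim M,\ \ell\sim N\\
 m\ell\equiv a_q\ (q)}}f(m)g(\ell)e(\alpha_qm\ell)\Bigr|\ll MNL^{-A}.
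\]
\end{lemma}

\textbf{Remark.} After Cauchy's inequality, $m$ lies in a residue class mod
$[q,q']$. This modulus may exceed $M$, so the sum over $m$ gives no
cancellation. We cut the range of $m$ into grids $m+qx+q'y$ instead. Each grid
gives a bilinear form whose variables run over pieces of two modular
hyperbolas. The use of H\"older's inequality to pass to sums of such points is
modelled on \cite{BI} and on Bourgain \cite{Bou}.

\medskip
\textbf{Proof.} In this proof $c$ may depend on $A$ and $k$, but not on $B$.
Let $q^*$ be the product of the primes dividing $q$ exactly once, and let
$Y:=L^{2A+2}$. There are $O(QL^{-A})$ moduli with $\tau(q)>Y$ or $q/q^*>Y$, and
each contributes $O(MN/Q)$. We discard them. Put
\[
 \eta:=L^{-B/(2k)},\qquad V:=\lfloor\eta M/Q\rfloor,\qquad D:=VN/Q.
\]

\textbf{Step 1. Passing to grids.} With suitable $|\epsilon_q|=1$ and
\[
 W_q(m):=\epsilon_q\sum_{\substack{\ell\sim N\\ m\ell\equiv a_q\ (q)}}
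 g(\ell)e(\alpha_qm\ell),\qquad
 \Phi(m):=\max\Bigl\{0,1-\frac{|m|}{4M}\Bigr\},
\]
Cauchy's inequality gives
\[
 \Sigma^2\ll M\sum_{q,q'}\sum_{m\in\Z}\Phi(m)W_q(m)\overline{W_{q'}(m)}.
\]
Replace $m$ by $m+qx+q'y$ and average over $1\le x,y\le V$. Only $|m|\le8M$
contributes, and $\Phi(m+qx+q'y)=\Phi(m)+O(\eta)$. Define
\[
 \cP_q(m,t):=\{(y,\ell):\ 1\le y\le V,\ \ell\sim N,\
 (m+ty)\ell\equiv a_q\ (q)\},
\]
and write $\cP=\cP_q(m,q')$ and $\cP'=\cP_{q'}(m,q)$. We obtain
\begin{equation}\label{grid}
 \Sigma^2\ll\frac M{V^2}\sum_{q,q'}\sum_{|m|\le8M}
 \bigl(|\mathcal B|+\eta|\cP||\cP'|\bigr),
\end{equation}
where
\[
 \mathcal B=\sum_{(y,\ell)\in\cP}\ \sum_{(x,\ell')\in\cP'}
 b(y,\ell)\,b'(x,\ell')\,e(\theta_q\ell x-\theta_{q'}\ell'y).
\]
Here $b(y,\ell)=g(\ell)e(\alpha_q\ell(m+q'y))$, and $b'$ is the conjugate of the
corresponding expression for $q'$.

The phase is the scalar product of $(\theta_q\ell,y)$ and
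$(x,-\theta_{q'}\ell')$. Apply H\"older's inequality with exponent $k$, first in
the sum over $\cP$, and then in the resulting sum over $(\cP')^k$. This gives
\[
 |\mathcal B|^{k^2}\le(|\cP||\cP'|)^{k(k-1)}|\mathcal B_k|,
\]
where $\mathcal B_k$ is a form as in \eqref{dls}, indexed by $\cP^k$ and
$(\cP')^k$, whose points are the sums of $k$ of the above vectors. The
coordinates containing $\theta_q$ or $\theta_{q'}$ are multiplied by integers, so
we may reduce them mod $1$. Then \eqref{dls} with $W=kV$ gives
\[
 |\mathcal B|^{2k^2}\ll(|\cP||\cP'|)^{2k(k-1)}\,V^2E(\cP)E(\cP').
\]
Here $E(\cP)$ counts the tuples $(y_i,\ell_i)_{i\le2k}\in\cP^{2k}$ with
\begin{equation}\label{energy}
 \sum_i\pm y_i=0,\qquad\Bigl\|\theta_q\sum_i\pm\ell_i\Bigr\|\le\frac1{2V},
\end{equation}
the sign being $+$ for $i\le k$ and $-$ for $i>k$. Consequently
\[
 |\mathcal B|\ll Z(\cP)+Z(\cP'),\qquad
 Z(\cP):=|\cP|^{2-2/k}\bigl(VE(\cP)\bigr)^{1/k^2}.
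\]

The two moduli are now separated. The set $\cP$ depends on $m$ and $q'$ only
mod $q$, and $q'$ meets each class mod $q$ at most once. Let $\E$ denote the mean
$Q^{-1}\sum_qq^{-2}\sum_{m,t\bmod q}$, with $\cP=\cP_q(m,t)$. By symmetry,
\eqref{grid} gives
\[
 \Sigma^2\ll(MN)^2D^{-2}\;\E\bigl(Z(\cP)+\eta|\cP|^2\bigr).
\]
We shall prove
\begin{equation}\label{moments}
 \E|\cP|^2\ll L^cD^2,\qquad \E\,VE(\cP)\ll\eta L^cD^{2k}.
\end{equation}
H\"older's inequality then gives $\Sigma^2\ll(MN)^2L^c\eta^{1/k^2}$, and the
lemma follows for large $B$.

\medskip
\textbf{Step 2. Counting points with given $y$.} Fix a Schwartz function
$\psi\ge0$ with $\psi\ge1$ on $[1,2]$, whose Fourier transform is supported in
$[-1,1]$. Let $1\le s\le2k$, let $y_1,\dots,y_s$ be distinct integers and
$\Omega:=\prod_{i<j}|y_i-y_j|$. For real $\xi_1,\dots,\xi_s$ consider
\[
 \mathcal N:=\frac1{(q^*)^2}\sum_{m,t\bmod q^*}\ \prod_{i=1}^s\
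 \sum_{\substack{\ell\in\Z\\ (m+ty_i)\ell\equiv a_q\ (q^*)}}
 \psi\Bigl(\frac\ell N\Bigr)e(\xi_i\ell).
\]
We claim that
\begin{equation}\label{count}
 \mathcal N\ll L^c(\Omega,q)\Bigl(\frac NQ\Bigr)^s
 \Bigl(L^{-B}+\sum_{d\mid q}\frac1d\,\one_{\|d\xi_1\|\le d/N}\Bigr).
\end{equation}
By Poisson summation,
\[
 \sum_{\ell\equiv z\ (q^*)}\psi\Bigl(\frac\ell N\Bigr)e(\xi_i\ell)
 =\sum_{b\bmod q^*}h_i(b)\,e\Bigl(\frac{bz}{q^*}\Bigr),\qquad
 h_i(b)\ll\frac N{q^*}\one_{\|\xi_i-b/q^*\|\le1/N}.
\]
Thus $\mathcal N=(q^*)^{-2}\sum_{\mathbf b}K(\mathbf b)\prod_ih_i(b_i)$ with
\[
 K(\mathbf b):=\sum_{m,t\bmod q^*}
 e\Bigl(\frac{a_q}{q^*}\sum_ib_i\,\overline{(m+ty_i)}\Bigr).
\]
The sum is restricted to those $m,t$ for which all $m+ty_i$ are invertible, and
the bar denotes the inverse.

By the Chinese Remainder Theorem, $K(\mathbf b)$ is a product of sums of the same
shape to the primes $p\mid q^*$. Suppose that $p\nmid\Omega$ and that $p$ does
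not divide all $b_i$. Group the points $(m,t)$ into lines through the origin of
$\mathbb F_p^2$. At most $p$ lines occur. The phase is homogeneous of degree
$-1$, so a line contributes $p-1$ if the form
\[
 \sum_ib_i\prod_{j\ne i}(m+ty_j)
\]
vanishes on it, and $-1$ otherwise. The values at the points $(-y_i,1)$ show
that this form is not zero. So it vanishes on at most $s-1$ lines, and the sum
mod $p$ is at most $sp$ in absolute value. For the other primes we use the bound
$p^2$. Since $\tau(q)\le Y$, we get
\[
 K(\mathbf b)\ll L^cq^*\,(\Omega,q)\,(b_1,\dots,b_s,q^*).
\]
Write the last factor as $q^*/d$. The number of multiples $b$ of $q^*/d$ with
$h_i(b)\ne0$ is $\ll1+d/N$, and it is zero unless $\|d\xi_i\|\le d/N$. Hence
\[
 \mathcal N\ll L^c(\Omega,q)\Bigl(\frac NQ\Bigr)^s\sum_{d\mid q}
 \frac1d\Bigl(1+\frac dN\Bigr)^{2k}\one_{\|d\xi_1\|\le d/N}.
\]
As $d^{2k-1}N^{-2k}\ll L^{-B}$ by \eqref{cond}, this proves \eqref{count}.

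The factor $(\Omega,q)$ has mean $\ll\tau(\Omega)$ over $q\sim Q$. Further,
$\tau(\Omega)\le1+\sum_{i<j}\tau(|y_i-y_j|)^{s^2}$. So
\begin{equation}\label{div}
 \sum_{\mathbf y}\tau(\Omega)\ll L^cV^s,\qquad
 \sideset{}{'}\sum_{\mathbf y}\tau(\Omega)\ll L^cV^{s-1},
\end{equation}
where the $y_i\in[1,V]$ are distinct and, in the second sum, satisfy a given
nontrivial homogeneous linear equation. Indeed, prescribing a nonzero value of
$y_i-y_j$ leaves $O(V^{s-2})$ solutions of such an equation.

\medskip
\textbf{Step 3. Proof of \eqref{moments}.} Put $\delta:=(1+N/Q)/D$. By
\eqref{cond},
\[
 V\delta^k\ll V^{1-k}\bigl(1+(Q/N)^k\bigr)\ll\eta^{1-k}L^{-B}\le\eta^k.
\]
In particular $\delta\ll\eta$.

Sort tuples of points of $\cP$ according to which of the $y_i$ coincide, and let
$s$ be the number of distinct values. For each value keep one index. Every
other index allows $O(1+N/Q)$ choices of $\ell$, since its class mod $q$ is
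determined. For the indices kept, we weaken the congruences to the modulus
$q^*$, insert the weights $\psi$, and use \eqref{count} with all $\xi_i=0$. With
\eqref{div} this gives $\E|\cP|^2\ll L^c(D^2+\delta D^2)$, which is the first
bound in \eqref{moments}.

For $VE(\cP)$ consider first the patterns with $s<2k$. Here we drop the second
condition in \eqref{energy}. If the first is a nontrivial equation in the $s$
values, the contribution is $\ll L^cD^{2k}\delta^{2k-s}$. If it is trivial, every
value occurs at least twice. Then $s\le k$, and the contribution is
$\ll L^cD^{2k}V\delta^k$. Both are $\ll\eta L^cD^{2k}$.

If $s=2k$, we first majorize the second condition by means of
\[
 \one_{\|z\|\le1/(2V)}\ll\frac1V\sum_{|v|<V}\Bigl(1-\frac{|v|}V\Bigr)e(vz).
\]
The right side is nonnegative, so we may again weaken the congruences and insert
$\psi$. Then we expand and apply \eqref{count} with $\xi_i=\pm v\theta_q$. Among
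any $r_q$ consecutive integers $u$ there are $O(1+dr_q/N)$ with
$\|u\theta_q\|\le d/N$. Hence the proportion of $|v|<V$ with
$\|dv\theta_q\|\le d/N$ is
\[
 \ll\frac1V\Bigl(1+\frac{dV}{r_q}\Bigr)\Bigl(1+\frac{dr_q}N\Bigr)
 \le d^2\Bigl(\frac1V+\frac1{r_q}+\frac1N+\frac{r_q}{NV}\Bigr)
 \ll\frac{d^2L^{-B}}\eta\le d^2\eta^2.
\]
Since $d^{-1}\min\{1,d^2\eta^2\}\le\eta$, the last bracket in \eqref{count} has
mean $\ll\eta L^c$ over $v$. By \eqref{div}, these tuples also contribute
$\ll\eta L^cD^{2k}$. This proves \eqref{moments} and the lemma.
\hfill$\square$

\section{Estimations on the minor arcs}\label{secmin}

\subsection{Sums of type I and type II}

Fix $k\ge2$. A function on $[1,n]$ is of \emph{type I} if it has the form
\[
 m\mapsto\sum_{\substack{uv=m\\ u\le n^{1/2},\ v\in I_u}}f(u)(\log v)^j
\]
with $f(u)\ll L$, $j\in\{0,1\}$ and intervals $I_u$. It is of \emph{type II} if
it has the form
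\[
 m\mapsto\sum_{\substack{uv=m\\ u,v\le n^{k/(2k-1)}}}f(u)g(v)
\]
with $f(u)\ll\tau(u)L$ and $g(v)\ll\tau(v)L$. In the second sum we allow a
bounded number of \emph{separable conditions}. By this we mean equations or
inequalities between a real function of $u$ and a real function of $v$.

Such a condition can be removed at the cost of a factor $O(L)$. Replace the
values of the two functions by their ranks among the at most $2n$ values which
occur. The condition then says that a difference of two integers lies in an
interval, and we detect this by additive characters mod $4n+1$.

\begin{lemma}\label{lemtypes}
Functions of type I and of type II have level $2k(k-1)/(2k-1)^2$.
\end{lemma}

\textbf{Proof.} For type I, partial summation and \eqref{vin} bound the
exponential sum by
\[
 L^2\sum_{u\le n^{1/2}}\Pi_{uq}(\alpha)\ll L^3\Bigl(\frac n{qP}+n^{1/2}\Bigr),
\]
which is sufficient.

For type II, note that $\sum_{q,q'\le n^{1/2}}(n/[q,q']+1)\ll nL^3$. So Cauchy's
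inequality gives, for any function $h$,
\begin{equation}\label{triv}
 \sum_{q\le n^{1/2}}\max_a\sum_{\substack{m\le n\\ m\equiv a\ (q)}}|h(m)|
 \ll\Bigl(nL^3\sum_{m\le n}|h(m)|^2\Bigr)^{1/2}.
\end{equation}
Let $Y$ be a large power of $L$, and split into ranges $u\sim M$, $v\sim N$,
$q\sim Q$. By \eqref{triv}, the terms with $MN<n/Y$ or
$\max\{\tau(u),\tau(v)\}>Y$ contribute $O(nL^cY^{-1/2})$. In the other terms the
coefficients are $O(YL)$. We remove the separable conditions, including
$uv\le n$.

By symmetry assume $N\le M$. Then $M\ge(n/Y)^{1/2}$ and
$N\ge n^{(k-1)/(2k-1)}/Y$. Hence $N^{2k}$ and $M^{k-1}N^k$ are both at least
\[
 n^{2k(k-1)/(2k-1)}Y^{-2k}\ge Q^{2k-1}L^\vartheta Y^{-2k}.
\]
So \eqref{cond} holds for any given $B$ once $\vartheta$ is large. By
\eqref{dir}, the condition on $r_q$ holds if $P\ge YL^B$. Lemma \ref{lembil} now
saves an arbitrary power of $L$. \hfill$\square$

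\subsection{Proof of Theorem \ref{Th3}}

Higher prime powers contribute $O(n^{1/2}L)$ for each $q$, so it suffices to
consider $\Lambda$. Vaughan's identity with $U=n^{1/3}$ reads
\[
 \Lambda=\Lambda_{\le U}+\mu_{\le U}*\log-(\mu_{\le U}*\Lambda_{\le U})*1
 +\Lambda_{>U}*(\mu_{>U}*1),
\]
where the subscripts restrict the support. Take $k=2$. The first two terms are
of type I and the last is of type II. The third splits into one of each,
according as the argument of $\mu_{\le U}*\Lambda_{\le U}$ is at most $n^{1/2}$
or not. Lemma \ref{lemtypes} gives the level $4/9$.

Now assume GRH. We use the classical fact that a linear phase on a class mod $q$
can be described by characters mod $q^2$. Let $q\le n^{1/2}L^{-\vartheta}$,
$\alpha\in\mathfrak m_q(P)$ and $T:=(n/q^2)^{2/3}$. Dirichlet's theorem, applied
to $q^2\alpha$, gives
\[
 \alpha=\xi+\beta,\qquad \xi=\frac bh,\qquad h=q^2r,\qquad r\le T,\qquad
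 |\beta|\le\frac1{hT}.
\]
On the reduced residues mod $h$ write
$\one_{m\equiv a\,(q)}e(m\xi)=\sum_\chi z_\chi\chi(m)$. Then
$\sum|z_\chi|^2=1/\ph(q)$, and the principal character has the coefficient
$\gamma(\xi)$. The residues $1+qrt$ form a subgroup of order $q$, and replacing
$m$ by $m(1+qrt)$ multiplies the left side by $e(abt/q)$. So all $\chi$ with
$z_\chi\ne0$ agree on this subgroup. There are at most $\ph(h)/q\le r\ph(q)$ of
them, whence $\sum|z_\chi|\le r^{1/2}$.

Under GRH the error in the prime number theorem for each $\chi$ is
$O(n^{1/2}L^2)$. Partial summation gives
\[
 \sum_{\substack{m\le n\\ m\equiv a\ (q)}}\Lambda(m)e(\alpha m)\ll
 |\gamma(\xi)|\min\{n,|\beta|^{-1}\}+(rn)^{1/2}L^2(1+n|\beta|).
\]
Put $r'=\den(q\xi)$. Since $\alpha\in\mathfrak m_q(P)$, we have $r'>P$ or
$r'|\beta|>P/n$. By \eqref{gam}, the first term is $\ll nL/(\ph(q)P)$. The
second is
\[
 \ll n^{1/2}L^2\Bigl(T^{1/2}+\frac n{q^2T}\Bigr)
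 \ll\frac nq\,L^2\Bigl(\frac{q^2}n\Bigr)^{1/6}\le\frac nq\,L^{2-\vartheta/3}.
\]
Summing over $q$ gives the level $1/2$. \hfill$\square$

\section{The conclusion: proof of Proposition \ref{transfer}}\label{seccon}

We choose powers $G,R_3,P$ of $L$ in this order, each large in terms of $A$ and
the earlier ones. We set $R_2:=PR_3$ and choose $\vartheta$ last.

In a solution, $m_1$ is determined mod $[q_1,(q_2,q_3)]$, and then $m_2$ is
determined mod $[q_2,q_3]$. Together with \eqref{size} this shows
\[
 |J(f_1,f_2,f_3)|+\M\ll L^cn^2\,\frac{(q_1,q_2,q_3)}{q_1q_2q_3}.
\]
So the triplets in which two moduli have a greatest common divisor $g>G$
contribute $\ll L^cn^2\sum_{g>G}\tau(g)g^{-2}\ll n^2L^{-A}$. From now on they are
omitted in $\langle\,\cdot\,\rangle$.

For $i=2,3$ let $\nu_i$ be the function $\nu_{R_i}$ belonging to $q_i,a_i$,
restricted to $[1,n]$. Let $F_i$ be the corresponding difference from Lemma
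\ref{lemmaj}. Then $J(f_1,f_2,f_3)=T_3+T_2+T_1$ with
\[
 T_3:=J(f_1,f_2,F_3),\qquad T_2:=J(f_1,F_2,\nu_3),\qquad
 T_1:=J(f_1,\nu_2,\nu_3).
\]

\subsection{The term $T_3$}

We bound $T_3$ by a box norm in the directions $q_1$ and $q_2$, and then average
over these directions. This is a simple instance of concatenation in the sense
of Tao and Ziegler \cite{TZ}.

Fix $q_3$, and put $K:=n/q_3$, $F(z):=F_3(a_3+q_3z)$ and
\[
 \eps=\eps(q_3):=K^{-1}\sup|\widehat F_3|+L^{-\vartheta}.
\]
For $i=1,2$ let $q_i\sim D_i$, where $D_i$ is a power of $2$, and let
$H_i:=\lfloor K/D_i\rfloor\ge L^\vartheta$. The substitution
\[
 (m_1,m_2,m_3)\mapsto(m_1-q_1q_3u,\ m_2-q_2q_3v,\ m_3+q_1q_3u+q_2q_3v)
\]
permutes the integer solutions of the equation and the three congruences. We
average it over $1\le u\le H_1$ and $1\le v\le H_2$. Only triplets with
$m_i\ll n$ contribute. So $m_3=a_3+q_3z$ takes $O(K)$ values, and each belongs to
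$O(Gn/(q_1q_2))$ triplets. Cauchy's inequality in $u$ and in $v$ removes $f_1$ and
$f_2$. With H\"older's inequality in $z$ we get
\[
 T_3\ll\frac{L^2Gn}{q_1q_2}K^{3/4}\Bigl(\frac1{H_1^2H_2^2}
 \sum_{u,u',v,v'}\sum_zF(z)F(z+r)F(z+s)F(z+r+s)\Bigr)^{1/4},
\]
where $r=q_1(u-u')$ and $s=q_2(v-v')$. The bracket is nonnegative and does not
involve $a_1,a_2$. Its mean over all $q_i\sim D_i$ is
\[
 \mathcal U:=\sum_r\omega_1(r)\int_0^1\widehat\omega_2(\beta)\,
 |\widehat G_r(\beta)|^2\,d\beta,\qquad G_r(z):=F(z)F(z+r),
\]
where $\omega_1$ and $\omega_2$ are the probability distributions of $r$ and $s$.

These are supported in $[-2K,2K]$ and satisfy $0\le\widehat\omega_i\le1$ and
$\omega_i(0)=1/H_i$. For $r\ne0$ we have $\omega_i(r)\ll\tau(|r|)/K$, so that
$\sum_{r\ne0}\omega_i(r)^2\ll L^3/K$.

The $\beta$ with $\widehat\omega_2(\beta)\le\eps^{1/3}$ contribute at most
$\eps^{1/3}\|F\|_4^4\ll\eps^{1/3}KL^c$ to $\mathcal U$, by Parseval's identity
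and Lemma \ref{lemmaj}(a). The other $\beta$ have measure $\ll L^3\eps^{-2/3}/K$,
by Parseval's identity for $\widehat\omega_2-1/H_2$. For every $\beta$ we have
\[
 |\widehat G_r(\beta)|\le\|F\|_2^2,\qquad
 \sum_r|\widehat G_r(\beta)|^2\le\|F\|_2^2\,\sup|\widehat F|^2.
\]
Separating $r=0$ and using Cauchy's inequality, we find
\[
 \sum_r\omega_1(r)|\widehat G_r(\beta)|^2\ll\frac{\|F\|_2^4}{H_1}
 +\Bigl(\frac{L^3}K\Bigr)^{1/2}\|F\|_2^3\,\eps K\ll\eps K^2L^c.
\]
Thus $\mathcal U\ll\eps^{1/3}KL^c$. By H\"older's inequality,
\[
 \langle T_3\rangle\ll GL^cn^2\sum_{q_3\le Q_3}\frac{\eps(q_3)^{1/12}}{q_3}
 \ll GL^cn^2\Bigl(\sum_{q_3\le Q_3}\frac{\eps(q_3)}{q_3}\Bigr)^{1/12}.
\]
By Lemma \ref{lemmaj}(c) this is $\ll n^2L^{-A}$ for large $R_3$ and $\vartheta$.

\subsection{The term $T_2$}

Let $S_1$ be the exponential sum of $f_1$ over the class $a_1$ mod $q_1$. Then
$|T_2|\le\int_0^1|S_1\widehat F_2\widehat\nu_3|\,d\alpha$. By \eqref{nuhat} and
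the inequality $xy\le x^2+y^2$,
\[
 \langle T_2\rangle\ll LR_3\max_{\den(\xi)\le R_3}
 \Bigl(P^{-1/2}\Bigl\langle\frac{q_1}{q_2}I_1\Bigr\rangle
 +P^{1/2}\Bigl\langle\frac{q_2}{q_1}I_2\Bigr\rangle\Bigr),
\]
where
\[
 I_1:=\int_0^1|S_1(\alpha)|^2\,\Pi_{q_3}(\alpha+\xi)\,d\alpha,\qquad
 I_2:=\int_0^1|\widehat F_2(\alpha)|^2\,\Pi_{q_3}(\alpha+\xi)\,d\alpha.
\]
The functions $|S_1|$ and $|\widehat F_2|$ have the periods $1/q_1$ and $1/q_2$.
As $j$ runs mod $q$, the number $q_3j/q$ runs evenly through the multiples of
$(q,q_3)/q$ mod $1$. Therefore
\[
 \frac1q\sum_{j\bmod q}\Pi_{q_3}\Bigl(\beta+\frac jq\Bigr)
 \ll\Pi_{[q,q_3]}(\beta)+L.
\]
This gives $I_1\ll n^2L^3/(q_1[q_1,q_3])$, and so
$\langle q_1I_1/q_2\rangle\ll n^2L^c$.

In $I_2$ we use that $F_2$ does not depend on $q_3$. At most $\tau(q_2)$ values of
$q_3$ give the same $[q_2,q_3]$, so
\[
 \sum_{q_3}I_2\ll\tau(q_2)\int_0^1|\widehat F_2(\alpha)|^2
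 \Bigl(\sum_{d\le Q_3}\Pi_{dq_2}(\alpha+\xi)+Q_3L\Bigr)d\alpha.
\]
If $\alpha+\xi\in\mathfrak m_{q_2}(P)$, the bracket is $\ll nL/(q_2P)$ by
\eqref{vin}. The other $\alpha$ have measure $\ll P^2q_2/n$ and lie in
$\mathfrak M_{q_2}(R_2)$, and for them the bracket is $\ll nL/q_2$. Let
\[
 X(q_2):=\max_{a_2}\sup_{\mathfrak M_{q_2}(R_2)}|\widehat F_2|,
\]
which is $\ll L^cn/q_2$ by Lemma \ref{lemmaj}(a). The same lemma and Cauchy's
inequality give
\[
 \Bigl\langle\frac{q_2}{q_1}I_2\Bigr\rangle
 \ll\frac{n^2L^c}P+P^2L^c\sum_{q_2}\tau(q_2)q_2X(q_2)^2
 \ll\frac{n^2L^c}P+P^2L^cn^{3/2}\Bigl(\sum_{q_2}X(q_2)\Bigr)^{1/2}.
\]
By Lemma \ref{lemmaj}(b), with both parameters equal to $R_2$, the last term is
$\ll n^2/P$ for large $\vartheta$. Hence
$\langle T_2\rangle\ll n^2L^cR_3P^{-1/2}\ll n^2L^{-A}$.

\subsection{The term $T_1$}

Let $\Xi$ be the set of $\xi\in\Q/\Z$ with $\den(q_2\xi)\le R_2$ and
$\den(q_3\xi)\le R_3$. It contains all $\xi$ with $\den(\xi)\le R_3$. Since
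$(q_2,q_3)\le G$, its elements have denominators at most $S:=GR_2R_3$.

The term with indices $r_2,r_3$ in $\nu_2(m_2)\nu_3(m-m_2)$ has the period
$[q_2,q_3]r_2r_3$ in $m_2$. It takes at most $r_2r_3$ nonzero values in a period,
each $\ll L^2$. Computing the mean value by \eqref{gam}, we get for $0\le m\le n$
\[
 \sum_{m_2+m_3=m}\nu_2(m_2)\nu_3(m_3)
 =m\sum_{\xi\in\Xi}(\gamma_2\gamma_3)(\xi)e(-m\xi)+O(L^2S^2).
\]
Put $m=n-m_1$, multiply by $f_1(m_1)$ and sum over $m_1\equiv a_1\ (q_1)$.
Partial summation yields
\[
 T_1=\frac{n^2}2\sum_{\xi\in\Xi}(\gamma_1\gamma_2\gamma_3)(\xi)e(-n\xi)
 +O\Bigl(\frac{nS^2\Delta_{f_1}(q_1,S)}{\ph(q_2)\ph(q_3)}
 +\frac{nL^3S^2}{q_1}\Bigr).
\]
The error terms are acceptable, because $f_1$ is regular and
$Q_2Q_3\le nL^{-2\vartheta}$. By \eqref{main} and \eqref{tail},
\[
 \langle T_1-\M\rangle\ll n^2L^3R_3^{-1/2}+n^2L^{-A}\ll n^2L^{-A}.
\]
This proves Proposition \ref{transfer}, and with it Theorem \ref{Th1}.
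\hfill$\square$

\section{Proof of Theorem \ref{Th2}}\label{seclast}

We apply Proposition \ref{transfer} to a minorant of $\Lambda'$, constructed by
Harman's method \cite{Har}. Let $\rho(m)=1$ if all prime factors of $m$ exceed
$m^{1/7}$, and let $t(m)=1$ if $m$ has a divisor in $[m^{3/7},m^{4/7}]$. Both
functions are $0$ otherwise. Let $w(m)$ be the number of primes $p\mid m$ with
$p<m^{3/7}$. Put
\[
 \lambda(m):=\rho(m)\,(1-w(m))\,(1-t(m))\log m.
\]
Then $\lambda(p)=\log p$. A composite $m$ with $t(m)=0$ has $w(m)\ge1$. Hence
$\lambda\le\Lambda'$.

If $m>1$ and $\rho(m)=1$, write $m=p_1\cdots p_j$ with $p_1\le\dots\le p_j$ and
$j\le6$, and put $x_i:=7\log p_i/\log m$. The hyperplanes $x_i=x_{i'}$, $x_i=1$
and $\sum_{i\in I}x_i=3$ cut the simplex $\sum x_i=7$ into boundedly many cells
of various dimensions. On each cell $\rho$, $w$ and $t$ are constant. A cell is
described by linear conditions on the $\log p_i$. For any $I$, these conditions
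are separable in $u=\prod_{i\in I}p_i$ and $v=m/u$.

\begin{lemma}\label{lemlevel}
The function $\lambda$ has level $24/49$.
\end{lemma}

\textbf{Proof.} We use Lemma \ref{lemtypes} with $k=4$. The factor
$\log m=\log u+\log v$ is harmless. On each cell with $t=1$ there is a fixed $I$
with $u,v\le m^{4/7}$. So $\rho(1-w)t$ is a sum of boundedly many functions of
type II. It remains to treat
\[
 \rho(m)=\sum_{d\mid m}\mu(d),\qquad
 \rho(m)w(m)=\sum_{m^{1/7}<p<m^{3/7}}\ \sum_{pd\mid m}\mu(d),
\]
where $d$ has no prime factor above $m^{1/7}$. In the first sum put $p=1$.

The terms with $pd<m^{3/7}$ are of type I. In the other terms write
$d=\ell_1\ell_2\cdots$ with primes $\ell_1>\ell_2>\cdots$. Take the least $i$ with
$u:=p\ell_1\cdots\ell_i\ge m^{3/7}$, and put $v=m/u$. Then $u,v\le m^{4/7}$. The
sum of $\mu$ over the remaining part of $d$ equals $1$ if $v$ has no prime factor
below $\ell_i$, and $0$ otherwise. This condition is separable. So are
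$u/\ell_i<m^{3/7}\le u$, $\ell_1\le m^{1/7}$ and the condition on $p$. Hence
these terms are of type II. \hfill$\square$

\begin{lemma}\label{lemreg}
There is a constant $\sigma>1/9$ such that $\lambda/\sigma$ is regular.
\end{lemma}

\textbf{Proof.} The prime number theorem gives
$\sum_{m\le y}\lambda(m)=\sigma y+O(nL^{-C})$ for $y\le n$ and any $C$, where
\[
 \sigma=1-\sum_{j=2}^6\frac7{j!}\int(w-1)\,
 \frac{dx_1\cdots dx_{j-1}}{x_1\cdots x_j}.
\]
The integral is over all $x_1,\dots,x_j>1$, in any order, with sum $7$ and no
subsum in $[3,4]$. Here $w$ is the number of $x_i<3$.

The Bombieri--Vinogradov theorem holds on each cell with $j\ge2$, by the usual
proof for bilinear forms \cite[Chapter 17]{IK}. The terms $m\le nL^{-C}$ are
negligible by \eqref{triv}. For nonprincipal characters of conductor at most
$L^C$ one applies the Siegel--Walfisz theorem to $p_j$, which runs over an
interval when the other primes are fixed. For larger conductors one separates
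$u=p_1$ and $v=m/p_1$, both at least $n^{1/8}$, and applies the large sieve. The
$m$ which are not coprime to a given modulus $\le n$ contribute $O(n^{6/7}L^2)$.
So, provided $\sigma>0$, the regularity of $\lambda/\sigma$ follows as for
$\Lambda$.

It remains to estimate $\sigma$. The function $1/(x_1\cdots x_j)$ is convex, so
its mean over a simplex is at most the mean of its values at the vertices.

\textbf{Case $j=2$.} Here $w=1$, and the contribution is $0$.

\textbf{Case $j=3$.} If one coordinate exceeds $4$, then $w=2$. Up to three
choices of this coordinate, the region is the triangle with vertices $(1,1,5)$,
$(1,2,4)$, $(2,1,4)$, of area $1/2$. It contributes at most
\[
 \tfrac76\cdot3\cdot\tfrac12\cdot\tfrac13\bigl(\tfrac15+\tfrac18+\tfrac18\bigr)
 =\tfrac{21}{80}.
\]
Otherwise $w=3$, and the region is the triangle of area $2$ whose vertices are
the permutations of $(1,3,3)$. It contributes at most
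$\frac76\cdot2\cdot2\cdot\frac19=\frac{14}{27}$.

\textbf{Case $j=4$.} Let $x_1\le\dots\le x_4$. Then $x_4$, $x_1+x_2$ and $x_1+x_3$
are below $4$, hence below $3$. If also $x_1+x_4<3$, then $7+2x_1<9$, which is
false. So $x_2+x_3<3$. Up to four choices of the largest coordinate, the other
three lie in the tetrahedron spanned by $(\frac32,\frac32,\frac32)$ and the
permutations of $(1,1,2)$. Its volume is $1/12$, and $x_1x_2x_3x_4\ge6$ on it. The
contribution is at most
$\frac7{24}\cdot4\cdot3\cdot\frac1{12}\cdot\frac16=\frac7{144}$.

\textbf{Case $j=5$.} The whole simplex $x_i>1$ has volume $2/3$, and
$x_1\cdots x_5\ge3$ on it. The contribution is at most
$\frac7{120}\cdot4\cdot\frac23\cdot\frac13=\frac7{135}$.

\textbf{Case $j=6$.} The three smallest coordinates have their sum in
$(3,\frac72]$, so the region is empty.

Altogether
$\sigma\ge1-\frac{21}{80}-\frac{14}{27}-\frac7{144}-\frac7{135}
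=\frac{16}{135}>\frac19$. \hfill$\square$

\medskip
Put $J:=J(\Lambda',\Lambda',\lambda/\sigma)$. Since $\lambda\le\Lambda'$, we have
$J_3'(n)\ge\sigma J$. As $\M\ge0$, it follows that
\[
 \max\{0,\tfrac19\M-J_3'(n)\}\le\sigma|J-\M|.
\]
The first assertion of Theorem \ref{Th2} now follows from Lemmas \ref{lemlevel}
and \ref{lemreg} and Proposition \ref{transfer}.

Finally, suppose that for some triplet $q_1,q_2,q_3$ there is an $a_1$ with
$\mathcal S_3(n)>0$ and $J_3'(n)=0$. By \eqref{size}, this triplet contributes
$\gg n^2/(Q_1Q_2Q_3)$ to the sum just estimated. So there are
$O(Q_1Q_2Q_3L^{-A})$ such triplets. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Ake} M. Akeno, \emph{On the level of distribution of Goldbach primes
and its applications}, arXiv:2606.29559.

\bibitem{Bal} A. Balog, \emph{The prime $k$-tuplets conjecture on average}, in:
Analytic Number Theory (Allerton Park, 1989), Birkh\"auser, 1990, 47--75.

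\bibitem{BI} E. Bombieri and H. Iwaniec, \emph{On the order of
$\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 13 (1986),
449--472.

\bibitem{Bou} J. Bourgain, \emph{More on the sum-product phenomenon in prime
fields and its applications}, Int. J. Number Theory 1 (2005), 1--32.

\bibitem{Hal} K. Halupczok, \emph{On the ternary Goldbach problem with primes in
independent arithmetic progressions}, Acta Math. Hungar. 120 (2008), 315--349;
arXiv:0803.0831.

\bibitem{Har} G. Harman, \emph{Prime-Detecting Sieves}, Princeton University
Press, 2007.

\bibitem{HB} D. R. Heath-Brown, \emph{The ternary Goldbach problem}, Rev. Mat.
Iberoamericana 1 (1985), 45--59.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American
Mathematical Society, 2004.

\bibitem{Mat} K. Matom\"aki, \emph{A Bombieri--Vinogradov type exponential sum
result with applications}, J. Number Theory 129 (2009), 2214--2225.

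\bibitem{Mik} H. Mikawa, \emph{On exponential sums over primes in arithmetic
progressions}, Tsukuba J. Math. 24 (2000), 351--360.

\bibitem{ST} X. Shao and J. Ter\"av\"ainen, \emph{The Bombieri--Vinogradov
theorem for nilsequences}, Discrete Analysis 2021:21.

\bibitem{TZ} T. Tao and T. Ziegler, \emph{Concatenation theorems for
anti-Gowers-uniform functions and Host--Kra characteristic factors}, Discrete
Analysis 2016:13.

\bibitem{Tol} D. I. Tolev, \emph{The ternary Goldbach problem with primes from
arithmetic progressions}, arXiv:0902.2669.

\bibitem{Vau} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed.,
Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
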